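\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\Tr{\operatorname{Tr}}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}
\def\vol{\operatorname{vol}}
\def\cyc{\mathfrak{S}}
\def\hh{\mathfrak{h}}
\def\BB{\mathfrak{B}}
\def\KK{\mathcal{K}}
\def\WW{\mathcal{W}}
\def\SS{\mathcal{S}}
\def\CC{\mathcal{C}}
\makeatletter
\renewcommand{\theequation}{\thesection.\alph{equation}}
\@addtoreset{equation}{section}
\makeatother
\begin{document}
\title[A conformal pinching theorem]{A conformal pinching theorem for rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a compact rank one symmetric space of non-constant curvature and of dimension at least $8$. We show that a closed manifold whose Weyl tensor is, at each point and up to scale, close to that of $N$ is diffeomorphic to a quotient of $N$, and that its conformal class is close to the standard one. Nothing is assumed about the Ricci tensor, the Yamabe constant, the diameter, or the derivatives of the curvature. For the non-compact duals we obtain metrics of negative curvature, and the same rigidity under an integral bound. As an application, we treat almost conformally Osserman manifolds in dimensions $4k+2\ge10$.
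\end{abstract}
\keywords{conformally complex space form, conformally Osserman manifold, pinching, rank one symmetric space, Weyl conformal tensor.
\newline 2020 {\it Mathematics Subject Classification.} 53C18, 53C20, 53C24, 53C35.}
\maketitle

\section{Introduction}\label{sect-1}

\subsection{The Weyl curvature}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$, and let $[g]$ be the conformal class of $g$. Put $V:=\mathbb{R}^m$ and identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
$$(x\wedge y)z:=\langle y,z\rangle x-\langle x,z\rangle y\,.$$
Let $R_0(x,y):=x\wedge y$. The {\it Weyl tensor} $W$ and the {\it Schouten tensor} $S$ are the two parts of the curvature:
\begin{equation}\label{eqn-1.a}
R(x,y)=W(x,y)+Sx\wedge y+x\wedge Sy\,.
\end{equation}
We write $\tau$ for the scalar curvature. In an orthonormal frame, $W_P$ belongs to the Euclidean space $\WW$ of Ricci flat algebraic curvature tensors on $V$. Replacing $g$ by $e^{2u}g$, and rescaling the frame, multiplies this element by $e^{-2u}$.

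\subsection{Rank one symmetric spaces}
Throughout, $N$ is one of the spaces
$$\mathbb{CP}^n\ (n\ge4),\qquad\mathbb{HP}^n\ (n\ge2),\qquad\mathbb{OP}^2,$$
or one of their non-compact duals, and $m=\dim N$. These are the simply connected rank one symmetric spaces of non-constant curvature with $m\ge8$. The Weyl tensor $W_N$ generates a smooth cone
$$\KK:=\{t\,A\cdot W_N:\ t>0,\ A\in O(V)\}\subset\WW\,.$$
Bla\v zi\'c and Gilkey \cite{BG} proved for $\mathbb{CP}^n$ and its dual that a metric with $W_P\in\KK$ for all $P$ is locally conformally equivalent to $N$. Nikolayevsky extended this to the other rank one spaces \cite{N1,N2}, and then to symmetric spaces of dimension $m>5$ with no factor of constant curvature \cite{N3}. All these results require the Weyl tensor to lie exactly on the cone.

\subsection{Conformally pinched manifolds}
We call $(M,g)$ {\it conformally $\varepsilon$-pinched about $N$} if
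\begin{equation}\label{eqn-1.b}
W_P\ne0\quad\text{and}\quad\dist(W_P,\KK)\le\varepsilon|W_P|\quad\text{for all }P\in M\,.
\end{equation}
This is a pointwise condition on $[g]$. It does not restrict the way in which $|W_P|$ varies. Our main result is that it determines the manifold.

\begin{theorem}\label{thm-1.1}
Let $\delta>0$ and $\Lambda>0$.
\begin{enumerate}
\item Let $N$ be compact. There is $\varepsilon=\varepsilon(N,\delta)>0$ with the following property. If $(M,g)$ is conformally $\varepsilon$-pinched about $N$, then there are a closed Riemannian quotient $(M_0,g_0)$ of $N$, a diffeomorphism $\psi:M_0\to M$, and $\gamma\in[g]$ with
$$\|\psi^*\gamma-g_0\|_{C^1(M_0,g_0)}<\delta\,.$$
\item Let $N$ be non-compact. The same conclusion holds, with $\varepsilon=\varepsilon(N,\delta,\Lambda)$, if in addition $\int_M|W|^{m/2}\,d\!\vol\le\Lambda$.
\end{enumerate}
\end{theorem}

In Assertion (1), $M$ is therefore diffeomorphic to $N$ or, if $N=\mathbb{CP}^n$ with $n$ odd, possibly to its $\mathbb{Z}_2$ quotient. The next result needs no integral bound.

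\begin{theorem}\label{thm-1.2}
Let $\delta>0$. There is $\varepsilon=\varepsilon(N,\delta)>0$ so that if $(M,g)$ is conformally $\varepsilon$-pinched about $N$, then there are $\gamma\in[g]$ and a metric $\hat g$ with $e^{-\delta}\gamma\le\hat g\le e^{\delta}\gamma$ whose sectional curvature lies in $[1-\delta,4+\delta]$ if $N$ is compact, and in $[-4-\delta,-1+\delta]$ if $N$ is non-compact.
\end{theorem}

The pinching theorems of Min-Oo and Ruh \cite{MR} and of Petersen and Tao \cite{PT} assume control of the whole curvature tensor. The conformally invariant theorems of Chang, Gursky and Yang \cite{CGY} for $S^4$, and of Chang, Gursky and Zhang \cite{CGZ} for $\mathbb{CP}^2$, assume a positive Yamabe constant. Here only the Weyl tensor is constrained, and the sign of the curvature is part of the conclusion.

Our constants $\varepsilon$ are not effective. We do not treat $m=4$ or $m=6$, and we do not decide whether the integral bound in Theorem \ref{thm-1.1} (2) is needed.

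\subsection{The conformal Jacobi operator}
Let $J_W(x)y:=W(y,x)x$. The metric is {\it conformally Osserman} if, at each point, the spectrum of $J_W(x)$ is the same for all unit vectors $x$. Such metrics were studied in \cite{BG} and were classified for $m\ne3,4,16$ in \cite{N1}. We call $(M,g)$ {\it $\varepsilon$-almost conformally Osserman} if each ordered eigenvalue of $J_W(x)$ varies by at most $\varepsilon|W_P|$ as $x$ ranges over the unit sphere of $T_PM$. No model space appears in this condition.

\begin{theorem}\label{thm-1.3}
Let $m=2n=4k+2\ge10$. There is $\varepsilon=\varepsilon(m)>0$ so that if $(M,g)$ is $\varepsilon$-almost conformally Osserman and $W$ vanishes nowhere, then one of the following holds:
\begin{enumerate}
\item $M$ is diffeomorphic to $\mathbb{CP}^n$ or to its $\mathbb{Z}_2$ quotient.
\item $M$ admits a metric of negative sectional curvature. In particular, its universal cover is diffeomorphic to $\mathbb{R}^m$.
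\end{enumerate}
\end{theorem}

The exact results are proved by differentiating the condition $W\in\KK$, and this cannot be done with (\ref{eqn-1.b}). We use the second Bianchi identity instead as an elliptic system, which controls the mean oscillation of $W$. We then pass from very small scales to the scale $|W|^{-1/2}$ by repeated doubling. The use of mean oscillation follows the stability theorems of John \cite{J} and Reshetnyak \cite{Re}, and the compactness argument is modelled on that of Anderson \cite{A}.

Section \ref{sect-2} contains the algebra, and Section \ref{sect-3} the local estimates. In Section \ref{sect-4} we smooth metrics which may be collapsed. The doubling argument occupies Section \ref{sect-5}. The three theorems are proved in Section \ref{sect-6}.

\section{The second Bianchi identity}\label{sect-2}

Scale $N$ so that $|W_N|=1$. Its curvature tensor is $W_N+c_NR_0$ for a constant $c_N$. For $w\in\KK$ put $R^w:=w+c_N|w|R_0$; this is the curvature tensor of a rescaled copy of $N$. The stabilizer $\hh=\hh_w\subset\mathfrak{so}(V)$ of $w$ is $\mathfrak{u}(n)$, $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$, or $\mathfrak{spin}(9)$, and $R^w$ takes values in $\hh$. The last two algebras have no elements of rank two, and the elements of rank two in $\mathfrak{u}(n)$ rotate complex lines. Hence:
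\begin{equation}\label{eqn-2.a}
\dim\{y\perp x:\ x\wedge y\in\hh\}\le1\quad\text{for }x\ne0\,.
\end{equation}

Let $\cyc$ denote the cyclic sum over $(x,y,z)$. If $T:V\to\WW$ is linear, let $\BB T$ be the class of $\cyc\,T_x(y,z)$ modulo expressions of the form $\cyc\,x\wedge C(y,z)$ with $C\in\Lambda^2V^*\otimes V$. By (\ref{eqn-1.a}) and the second Bianchi identity, $\BB(\nabla W)=0$ for every metric.

Replace $g$ by $e^{2u}g$ and a $\WW$ valued field $w$ by $e^{-2u}w$. Up to a positive factor, this adds to $\nabla w$ the tensor
$$T^\theta_x:=(x\wedge\theta)\cdot w-2\langle\theta,x\rangle w,\quad\text{where }\theta=\operatorname{grad}u\,.$$
Every element of $\WW$ is the Weyl tensor of some metric at some point. Thus $\BB T^\theta=0$ for all $w$ and $\theta$, and the equation $\BB(\nabla w)=0$ is conformally invariant.

Computations close to the following lemma underlie the exact results in \cite{BG,N1,N2}. The choice of vectors in the complex case goes back to Tricerri and Vanhecke \cite{TV}. We include a proof because we need the pointwise statement.

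\begin{lemma}\label{lem-2.1}
Let $w\in\KK$, and let $T:V\to T_w\KK$ be linear with $\BB T=0$.
\begin{enumerate}
\item If $\langle T_x,w\rangle=0$ for all $x$, then $T=0$.
\item If $T$ has rank at most one, then $T=0$.
\item An algebraic curvature tensor with values in $\hh_w$ and with zero Weyl part vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R:=R^w$. In Assertion (1) we have $T_x=\sigma_x\cdot R$ for a unique $\sigma\in V^*\otimes\hh^\perp$, and
\begin{equation}\label{eqn-2.b}
\cyc\,(\sigma_x\cdot R)(y,z)=\cyc\,x\wedge C(y,z)\quad\text{for some }C\,.
\end{equation}
The solutions $\sigma$ of (\ref{eqn-2.b}) form an $\hh$-module $\SS$, and we must show that $\SS=0$. Let $\SS_0\cong V$ consist of the maps $x\mapsto(x\wedge\theta)^\perp$, where $\perp$ is projection on $\hh^\perp$.

We first show that $\SS\cap\SS_0=0$. Otherwise $\SS_0\subset\SS$ by irreducibility. Subtracting $T^\theta$ then gives $\BB(\theta\otimes w)=0$ for all $\theta$. Let $\{x,y,z,u,u'\}$ be orthonormal and take $\theta=x$. Evaluating on $(x,y,z)$ and $(u,u')$ gives $w(y,z,u,u')=0$. A Weyl tensor which vanishes on all orthonormal quadruples is zero, so this is a contradiction.

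\smallskip\noindent{\it The complex case.} Let $\Phi$ be the complex structure. Then $R$ is a multiple of $R_0+R_\Phi$, where
$$R_\Phi(y,z):=\Phi y\wedge\Phi z-2\langle\Phi y,z\rangle\Phi\,.$$
Put $K_x:=[\sigma_x,\Phi]=2\sigma_x\Phi$, so that $\sigma_x\cdot R_\Phi$ is the derivative of $R_\Phi$ in the direction $K_x$. Take a unit vector $y\perp\{x,\Phi x\}$ and set $z=\Phi y$. Restrict the $2$-forms in (\ref{eqn-2.b}) to $U:=\{x,\Phi x,y,\Phi y\}^\perp$. All the wedge products disappear, and what remains says that $K_x$ is a multiple of $\Phi$ on $U$. As $K_x$ anti-commutes with $\Phi$, this multiple is zero. Since $n\ge4$, any two vectors of $\{x,\Phi x\}^\perp$ lie in such a space $U$. So the $2$-form $\sigma_x$ vanishes on $\{x,\Phi x\}^\perp$.

Let $\xi:=\langle x,\cdot\rangle+\sqrt{-1}\langle\Phi x,\cdot\rangle$, and let $k(\xi)$ be the $(2,0)$ part of $\sigma_x$. We have shown that $\xi\wedge k(\xi)=0$. The complex linear and anti-linear parts of $k$ satisfy this identity separately. Polarization shows that the anti-linear part is zero. By exactness of the Koszul complex, $k(\xi)=\xi\wedge\alpha$ for a fixed $(1,0)$-form $\alpha$. Thus $\sigma\in\SS_0$, and $\SS=0$.

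\smallskip\noindent{\it A grading.} In the other two cases we complexify. There is $h\in\hh_{\mathbb{C}}$ with eigenvalues $\pm1$ on $V_{\mathbb{C}}$; its eigenspaces $V_\pm$ are isotropic. Suppose that $\sigma\in\SS_{\mathbb{C}}$ has $h$-weight $3$. This means that $\sigma$ vanishes on $V_+$ and maps $V_-$ to $\Lambda^2V_+$. Since $(\sigma_x\cdot R)(y,z)\equiv[\sigma_x,R(y,z)]$ modulo $\hh$, the $\Lambda^2V_+$ component of (\ref{eqn-2.b}) gives
\begin{equation}\label{eqn-2.c}
[\sigma_x,R(y,z)]-[\sigma_y,R(x,z)]\in z\wedge V_++(\hh_{\mathbb{C}}\cap\Lambda^2V_+)
\end{equation}
for $x,y\in V_-$ and $z\in V_+$.

\smallskip\noindent{\it The quaternionic case.} The $4$-form $\Tr(w\wedge w)$ is a non-zero multiple of the fundamental $4$-form $\Omega$, because $p_1(\mathbb{HP}^n)\ne0$. Wedge (\ref{eqn-2.b}) with $w$ and take the trace. The right side vanishes by the first Bianchi identity for $w$. So, with $\{\epsilon_j\}$ an orthonormal basis,
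$$\textstyle\sum_j\epsilon_j\wedge(\sigma_{\epsilon_j}\cdot\Omega)=0\,.$$
This is the expression of $d\Omega=0$ in terms of the intrinsic torsion $\sigma$. By a theorem of Swann \cite{Sw}, it implies $\sigma=0$ if $n\ge3$. If $n=2$, it implies that $\sigma$ lies in the Cartan product of $V^*$ and $\hh^\perp$, which is irreducible. We must exclude the highest weight vector of this module.

Write $V_{\mathbb{C}}=E\otimes H$, let $\{e_1,e_2,f_1,f_2\}$ be a symplectic basis of $E$, and let $e^\pm$ be the copy of $e\in E$ in $V_\pm$. The highest weight vector is
$$\sigma_x=\langle e_1^+,x\rangle\,e_1^+\wedge e_2^+\,.$$
Take $x=f_1^-$, $y=e_2^-$, and $z=f_2^+$, so that $\sigma_y=0$. The vectors $y$, $z$, $e_2^+$ lie in one complexified quaternionic line. The curvature of this line is constant and $e_2^+\perp\{y,z\}$, so $R(y,z)e_2^+=0$. On the orthogonal complement of the line, $R(y,z)$ is a non-zero multiple of $h$. Hence the left side of (\ref{eqn-2.c}) is a non-zero multiple of $e_1^+\wedge e_2^+$. The right side is spanned by $f_2^+\wedge V_+$ and $e_1^+\wedge f_1^++e_2^+\wedge f_2^+$. This is a contradiction.

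\smallskip\noindent{\it The Cayley case.} Let $I_1,\dots,I_9$ be symmetric Clifford generators on $V$, and take $h=\sqrt{-1}I_8I_9$. Then $R(y,z)$ is a multiple of $\sum_{i<j}\langle I_iI_jy,z\rangle I_iI_j$. Since $V\otimes V\cong\oplus_{j=0}^4\Lambda^j\mathbb{R}^9$ contains $\hh^\perp\cong\Lambda^3\mathbb{R}^9$ once, $\SS_0$ is the only copy of $V$ in $V^*\otimes\hh^\perp$. All the other irreducible summands have half-integral highest weight different from $(\frac12,\frac12,\frac12,\frac12)$, and so contain vectors of $h$-weight $3$. It therefore suffices to show that (\ref{eqn-2.c}) implies $\sigma=0$.

Identify both $V_+$ and $V_-$ with the spin module $\mathbb{C}^8$ of $\mathfrak{spin}(7)=\operatorname{Span}\{I_iI_j\}_{i<j\le7}$, so that the pairing of $V_-$ with $V_+$ becomes the invariant form $(\cdot,\cdot)$. Let $\pi$ be the projection of $\Lambda^2\mathbb{C}^8$ on $\mathfrak{spin}(7)$. The kernel of $\pi$ is the $7$ dimensional space $\hh_{\mathbb{C}}\cap\Lambda^2V_+$, and $\sigma_x\in\mathfrak{spin}(7)$. If $(y,z)=0$, then $R(y,z)$ is a fixed non-zero multiple of $\pi(y\wedge z)$. So for $z$ non-null and $x,y\in z^\perp$, (\ref{eqn-2.c}) yields
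$$\pi(y\wedge\sigma_xz-x\wedge\sigma_yz)\in\pi(z\wedge\mathbb{C}^8)\,.$$
Define $Qx:=\sigma_xz$ on $z^\perp$, and pair this relation with an element $A$ of the stabilizer $\mathfrak{g}_2$ of $z$. We obtain $(Ay,Qx)=(Ax,Qy)$, that is,
$$AQ+Q^tA=0\quad\text{for all }A\in\mathfrak{g}_2\,.$$
The $\mathfrak{g}_2$-module $\operatorname{End}(z^\perp)$ is multiplicity free, so the symmetric and skew parts of $Q$ solve this equation separately. The skew part commutes with $\mathfrak{g}_2$ and vanishes by Schur's lemma. The symmetric part anti-commutes with $\mathfrak{g}_2$. It thus also commutes with $[\mathfrak{g}_2,\mathfrak{g}_2]=\mathfrak{g}_2$, and so vanishes too. Hence $\sigma_xz=0$ whenever $(x,z)=0$, and $\sigma_xz=(x,z)\theta$ for a fixed $\theta$. As $\sigma_x$ is skew, $\theta=0$. This proves Assertion (1).

\smallskip
By Assertion (1), every solution of $\BB T=0$ with values in $T_w\KK$ is some $T^\theta$. If $\theta\ne0$ and $T^\theta_x=0$, then $x\perp\theta$ and $x\wedge\theta\in\hh$. By (\ref{eqn-2.a}), $T^\theta$ has rank at least $m-1$. Assertion (2) follows.

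A tensor as in Assertion (3) has the form $Sx\wedge y+x\wedge Sy$. If $\{\epsilon_i\}$ is an eigenbasis of $S$ with eigenvalues $s_i$, then $(s_i+s_j)\epsilon_i\wedge\epsilon_j\in\hh$. By (\ref{eqn-2.a}), for each $i$ we have $s_i+s_j=0$ for all $j\ne i$ with at most one exception. Each index thus belongs to a triple on which all three sums vanish, and $S=0$.
\end{proof}

\section{Weyl fields near the cone}\label{sect-3}

Let $g_e$ be the Euclidean metric, and let $B_r\subset V$ be the ball of radius $r$ about $0$. We write $H^{k,p}$ for the Sobolev spaces and fix
$$q:=2m,\quad\text{so that}\quad H^{2,q}\subset C^{1,1/2}\,.$$
Given a metric $\gamma$ on a ball, we express tensors in the orthonormal frame $\gamma^{-1/2}\partial_j$. A {\it Weyl field} is a $\WW$ valued function $w$ with $\BB(\nabla w)=0$. This equation has the form
\begin{equation}\label{eqn-3.a}
\textstyle\sum_k\partial_k(A^kw)=A^0w,
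\end{equation}
where the $A^k$ for $k\ge1$ are smooth functions of $\gamma$, and $A^0$ is smooth in $\gamma$ and linear in $\partial\gamma$. It makes sense for locally integrable $w$.

Fix a point $x_0$ and $w_0\in\KK$. Put $D:=\sum_kA^k(x_0)\partial_k$, and decompose $F=F^\top+F^\perp$ with respect to $T_{w_0}\KK\subset\WW$. By Lemma \ref{lem-2.1} (2), the restriction $D_\top$ of $D$ to $T_{w_0}\KK$ valued functions has injective symbol.

Let $(Z)_B$ be the average of a function $Z$ over a ball $B$, and set
$$\osc(Z,B):=(|Z-(Z)_B|)_B,\qquad\|Z\|_{*,B}:=\sup_{B'\subset B}\osc(Z,B')\,.$$
The John--Nirenberg inequality \cite{JN} states that the average over $B$ of the function $\exp(c|Z-(Z)_B|/\|Z\|_{*,B})$ is at most $C$, where $c,C>0$ depend only on the dimensions. We apply it to
$$\Xi(w):=(\log|w|,\ w/|w|)\,.$$

\begin{lemma}\label{lem-3.1}
There is $\eta_0>0$ with the following property. Let $\|\gamma-g_e\|_{C^1(B_1)}\le\eta_0$ and let $\varepsilon\le\eta_0$. Let $w$ be a smooth nowhere zero Weyl field on $B_1$ with $\dist(w,\KK)\le\varepsilon|w|$ and $\|\Xi(w)\|_{*,B_1}\le\eta_0$. Then for $r<1$ and for every ball $B\subset B_r$ of radius $\rho$,
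$$\osc(\Xi(w),B)\le C_r(\rho^{1/2}+\varepsilon)\,.$$
\end{lemma}

\begin{proof}
Let $B\subset B_1$ have center $x_0$ and radius $\rho$, and put $b:=\|\Xi(w)\|_{*,B}$. Rescale $B$ to the unit ball, and multiply $w$ by a constant so that $(\log|w|)_B=0$. There is a unit tensor $w_0\in\KK$ within $b+2\varepsilon$ of $(w/|w|)_B$. Set
$$Z=(z_1,z_2):=\Xi(w)-(0,w_0),\qquad F:=w-w_0,\qquad G:=|Z|^2e^{|Z|}\,.$$
If $\eta_0$ is small, the John--Nirenberg inequality gives
$$\|F\|_{L^2}\le C(b+\varepsilon)\quad\text{and}\quad\|G\|_{L^2}\le C(b+\varepsilon)^2\,.$$
We have $F=z_1w_0+z_2+O(G)$ and $\langle z_2,w_0\rangle=-\frac12|z_2|^2$. As $\KK$ is smooth, we also have $|z_2^\perp|\le C(|z_2|^2+\varepsilon)$. Consequently $Z$ is a fixed linear function of $F$ up to an error $O(G)$, and
$$\|F^\perp\|_{L^2}\le C(b^2+\varepsilon)\,.$$

After rescaling, $A^k-A^k(x_0)$ and $A^0$ are $O(\rho)$. Thus (\ref{eqn-3.a}) may be written
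$$D_\top F^\top=\textstyle\sum_k\partial_kH^k,\quad\text{where}\quad\|H^k\|_{L^2}\le C(b^2+\varepsilon+\rho)\,.$$
Extend $H^k$ by zero, and use the Fourier transform to define
$$F_1:=(D_\top^*D_\top)^{-1}D_\top^*\textstyle\sum_k\partial_kH^k\,.$$
The multiplier has order zero, so $\|F_1\|_{L^2}\le C(b^2+\varepsilon+\rho)$. On the unit ball, $F^\top-F_1$ is annihilated by the constant coefficient elliptic operator $D_\top^*D_\top$. Its gradient on the half ball is therefore at most $C(b+\varepsilon+\rho)$. Let $sB$ be the concentric ball of radius $s\rho$, where $s\le\frac12$. We obtain
$$\osc(\Xi(w),sB)\le Cs(b+\varepsilon+\rho)+Cs^{-m/2}(b^2+\varepsilon+\rho)\,.$$
Fix $s$ so that $Cs\le\frac12s^{1/2}$, and then $\eta_0$ so that $Cs^{-m/2}\eta_0\le\frac12s^{1/2}$. Then
\begin{equation}\label{eqn-3.b}
\osc(\Xi(w),sB)\le s^{1/2}\|\Xi(w)\|_{*,B}+C(\varepsilon+\rho)\,.
\end{equation}

Let $\rho_k:=\frac14s^k(1-r)$ and $r_k:=r+\sum_{j\ge k}\rho_j$. Let $b_k$ be the supremum of the oscillation over balls of radius at most $\rho_k$ with center in $B_{r_k}$. By (\ref{eqn-3.b}), $b_{k+1}\le s^{1/2}b_k+C(\varepsilon+\rho_k)$. Hence $b_k\le C(s^{k/2}+\varepsilon)$.
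\end{proof}

The next lemma identifies the limits which arise as $\varepsilon\to0$. The case $\kappa=0$ is essential.

\begin{lemma}\label{lem-3.2}
Let $\gamma$ be an $H^{2,q}$ metric on a ball. Let $w$ be a continuous $\KK$ valued Weyl field, and suppose that the Weyl tensor of $\gamma$ is $\kappa w$ for a constant $\kappa\ge0$. Put $\bar\gamma:=|w|\gamma$ and $\bar w:=w/|w|$. Then:
\begin{enumerate}
\item We have $w\in H^{2,q}_{\rm loc}$.
\item The field $\bar w$ is parallel for $\bar\gamma$.
\item The curvature tensor of $\bar\gamma$ is $\kappa R^{\bar w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0$ and let $w_0:=w(x_0)$. Since $D_\top$ has injective symbol, the Calder\'on--Zygmund inequality gives, for $1<p<\infty$ and compactly supported $F$,
\begin{equation}\label{eqn-3.c}
\|F\|_{L^p}\le C_p\left(\|DF\|_{H^{-1,p}}+\|F\|_{H^{-1,p}}+\|F^\perp\|_{L^p}\right).
\end{equation}
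Let $\partial^t$ denote a difference quotient, and let $\chi$ be a cut-off function supported near $x_0$. Take $F=\chi\partial^tw$. By (\ref{eqn-3.a}), $\sum\partial_k(A^kF)$ is bounded in $H^{-1,p}$ as $t\to0$, and so is $F$. If the support of $\chi$ is small, then $A^k-A^k(x_0)$ is small on it. Moreover $|F^\perp|$ is at most a small multiple of $|F|$, because $w$ is continuous and $\KK$ valued. These two contributions can be absorbed on the left of (\ref{eqn-3.c}). So $w\in H^{1,p}_{\rm loc}$ for all $p<\infty$.

Now $u:=\partial_lw$ satisfies $\sum\partial_k(A^ku)\in L^q_{\rm loc}$. Since $u(x)\in T_{w(x)}\KK$, the quantity $|(\partial^tu)^\perp|$ is at most a small multiple of $|\partial^tu|$ plus $C|u|\,|\partial^tw|$. The same argument with $F=\chi\partial^tu$ and $p=q$ proves Assertion (1).

By conformal invariance, $\bar w$ is a Weyl field for $\bar\gamma$. Its covariant derivative is tangent to $\KK$ and orthogonal to $\bar w$, so Assertion (2) follows from Lemma \ref{lem-2.1} (1). The curvature tensor $\bar R$ of $\bar\gamma$ then takes values in $\hh_{\bar w}$ almost everywhere, and its Weyl part is $\kappa\bar w$. Apply Lemma \ref{lem-2.1} (3) to $\bar R-\kappa R^{\bar w}$ to obtain Assertion (3).
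\end{proof}

\section{Immersed charts and smoothing}\label{sect-4}

We have no lower bound for the injectivity radius, so our charts are immersions. A {\it $\Lambda$-chart} for $(M,\gamma)$ is a smooth immersion $\varphi:B_r\to M$ with
$$\tfrac12g_e\le\varphi^*\gamma\le2g_e\quad\text{and}\quad\|\varphi^*\gamma\|_{C^1}\le\Lambda\,.$$
Its {\it center} is $\varphi(0)$.

\begin{lemma}\label{lem-4.1}
Let $\varphi$ and $\psi$ be $\Lambda$-charts which are defined on the balls of radius $d$ about $x$ and $y$ respectively, with $\varphi(x)=\psi(y)$. There is an embedding $\zeta$ of a ball of radius $r(m,\Lambda,d)>0$ about $x$ with $\zeta(x)=y$ and $\varphi=\psi\circ\zeta$. The first two derivatives of $\zeta$ and $\zeta^{-1}$ are bounded in terms of $m$ and $\Lambda$.
\end{lemma}

\begin{proof}
The images under $\varphi$ of short segments from $x$ are short, and so lift through $\psi$. This defines $\zeta$. It is a local isometry from $\varphi^*\gamma$ to $\psi^*\gamma$. Hence $d\zeta$ and $(d\zeta)^{-1}$ are bounded, and the transformation law of the Christoffel symbols bounds the second derivatives. On a small enough ball, $d\zeta$ is nearly constant and $\zeta$ is injective.
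\end{proof}

We next smooth by the Ricci flow. The method is that of Yang \cite{Y}.

\begin{lemma}\label{lem-4.2}
Suppose that each $P\in M$ is the center of a $\Lambda$-chart $\varphi_P$ on $B_{1/2}$. Put $\|f\|:=\sup_P\|f\circ\varphi_P\|_{L^q(B_{1/2})}$, and assume that $\mu:=\|R\|\le\Lambda$. There are $t_0>0$ and $C$, depending only on $m$ and $\Lambda$, so that the Ricci flow $\gamma(t)$ starting at $\gamma$ exists on $[0,t_0]$ and satisfies:
\begin{enumerate}
\item $|R(t)|\le C\mu t^{-1/4}$ and $|\nabla R(t)|\le C\mu t^{-3/4}$.
\item The metrics $\gamma(t)$ and $\gamma$, and their Levi-Civita connections, differ by at most $C\mu t^{1/4}$.
\item If $\CC$ is a closed convex $O(V)$ invariant set of algebraic curvature tensors, then $\dist(R(t),\CC)\le Ct^{-1/4}\|\dist(R(0),\CC)\|+Ct^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on a time interval $[0,t_1]$, with $t_1$ small, on which $\int\sup_M|R|\,dt\le1$. On it the metrics are uniformly equivalent. Let $f\ge0$ be a Lipschitz weak solution of $(\partial_t-\Delta)f\le0$. Let $\chi$ be a cut-off function on $B_{1/2}$ which equals $1$ on $B_{1/4}$. In each chart,
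$$\frac{d}{dt}\int\chi^2f^q\,d\!\vol\le C\big(1+\sup_M|R|\big)\|f\|^q\,.$$
By Lemma \ref{lem-4.1} and a covering argument, $\|f\|\le C\sup_P\|f\circ\varphi_P\|_{L^q(B_{1/4})}$. Gronwall's inequality thus gives $\|f(t)\|\le C\|f(0)\|$. Moser's mean value inequality, on a parabolic cylinder of size $\sqrt t$ in a chart, now yields
\begin{equation}\label{eqn-4.a}
\sup_Mf(t)\le Ct^{-m/2q}\|f(0)\|=Ct^{-1/4}\|f(0)\|\,.
\end{equation}

In evolving orthonormal frames, $|(\partial_t-\Delta)R|\le C|R|^2$; see \cite{H}. Apply (\ref{eqn-4.a}) to $|R|\exp(-C\int_0^t\sup|R|)$. This gives $|R|\le C\mu t^{-1/4}$. If $t_0$ is small, the integral $\int\sup|R|\,dt$ therefore stays below $\frac12$, and the flow continues to time $t_0$. The standard derivative estimate on $[t/2,t]$ completes the proof of Assertion (1). The time derivatives of the metric and of the connection are bounded by $C|R|$ and $C|\nabla R|$, so Assertion (2) follows by integration.

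The function $\dist(\cdot,\CC)$ is convex, invariant, and $1$-Lipschitz. Consequently
$$(\partial_t-\Delta)\dist(R,\CC)\le C|R|^2$$
weakly. For Assertion (3), apply (\ref{eqn-4.a}) to the positive part of $\dist(R,\CC)-C\int_0^t\sup|R|^2$.
\end{proof}

\section{Doubling the scale}\label{sect-5}

We fix a small constant $\eta>0$. It depends only on $N$, and is specified by Lemma \ref{lem-3.1} and by the proof of Lemma \ref{lem-5.2}.

\begin{definition}\label{def-5.1}\rm
Let $0<a\le\eta$. A smooth metric $\gamma$ on $M$ with nowhere zero Weyl tensor is {\it $a$-admissible} if for each $P\in M$ there is a smooth immersion $\varphi_P:B_1\to M$ with $\varphi_P(0)=P$ so that, in this chart,
$$\|\gamma-g_e\|_{H^{2,q}(B_1)}\le\eta,\qquad\|\Xi(W)\|_{*,B_1}\le\eta,\qquad|(\log|W|)_{B_1}-\log a|\le\eta\,.$$
\end{definition}

If $W$ vanishes nowhere, then $a^{-1}|W|g$ is $a$-admissible for all small $a$; one uses normal coordinates. How small $a$ must be depends on $g$. Our task is to remove this dependence. We begin by choosing a better metric in the conformal class.

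\begin{lemma}\label{lem-5.2}
Let $(M_i,\gamma_i)$ be $a_i$-admissible and conformally $\varepsilon_i$-pinched about $N$, where $\varepsilon_i\to0$ and $a_i\to\kappa\ge0$. There are metrics $\gamma_i'\in[\gamma_i]$, with curvature tensors $R_i'$ and Weyl tensors $W_i'$, which have the following properties for large $i$ in the charts $\varphi_P$ restricted to $B_{1/2}$.
\begin{enumerate}
\item Uniformly in $i$ and $P$, we have $\frac12g_e\le\gamma_i'\le2g_e$, $\|\gamma_i'\|_{H^{2,q}}\le C$, and $\osc(\Xi(W_i'),B)\le C(\rho^{1/2}+\varepsilon_i)$ for balls $B$ of radius $\rho$.
\item Every sequence of centers $P_i\in M_i$ has a subsequence along which
$$\gamma_i'\to\bar\gamma\text{ in }C^1,\qquad\Xi(W_i'/a_i)\to(0,\bar w)\text{ in }L^1,\qquad R_i'\to\kappa R^{\bar w}\text{ in }L^q\,.$$
Here $\bar\gamma$ is an $H^{2,q}$ metric with curvature $\kappa R^{\bar w}$, and $\bar w$ is a parallel $\KK$ valued field of norm one.
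\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1: limit charts.} Let $w_i$ be the Weyl tensor of $\gamma_i$ divided by $a_i$. If $\eta$ is small, then $w_i$ is bounded in $L^{2mq}(B_1)$ in every chart, by the John--Nirenberg inequality. By Lemma \ref{lem-3.1}, $\Xi(w_i)$ differs locally in $L^1$ from its mollification at scale $\rho$ by $O(\rho^{1/2}+\varepsilon_i)$. So any sequence of charts has a subsequence along which
\begin{itemize}
\item $\gamma_i\to\gamma$ in $C^1$ and weakly in $H^{2,q}$,
\item $\Xi(w_i)\to\Xi(w)$ in $L^1_{\rm loc}$, and $w_i\to w$ in $L^{mq}_{\rm loc}$.
\end{itemize}
We call such a subsequence a {\it limit chart}. By Lemma \ref{lem-3.1} and Campanato's criterion, $\Xi(w)$ is locally bounded in $C^{1/2}$, uniformly over all limit charts. The field $w$ is a $\KK$ valued Weyl field, and the Weyl tensor of $\gamma$ is $\kappa w$. Thus Lemma \ref{lem-3.2} applies.

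Set $c:=4\frac{m-1}{m-2}$, $\nu:=\frac{m+2}{m-2}$, and $L:=-c\Delta+\tau$. The scalar curvature of $v^{4/(m-2)}\gamma$ is $v^{-\nu}Lv$. Let $\tau_\kappa$ be $\kappa$ times the scalar curvature of $N$, and put
$$f_i:=|w_i|^{(m-2)/4},\qquad f:=|w|^{(m-2)/4}\,.$$
Each $f_i$ is a smooth function on $M_i$. In a limit chart, $f_i\to f$ and $f_i^\nu\to f^\nu$ in $L^q_{\rm loc}$, and Lemma \ref{lem-3.2} shows that
\begin{equation}\label{eqn-5.a}
Lf=\tau_\kappa f^\nu\,.
\end{equation}

{\it Step 2: the conformal factor.} There are $\beta\in(0,1)$ and $C$, independent of $\eta$, so that in every chart and every limit chart
\begin{equation}\label{eqn-5.b}
|u(0)|\le(1-\beta)\sup_{B_{1/2}}|u|+C\|(1-c\Delta)u\|_{L^q(B_{1/2})}\,.
\end{equation}
Indeed, write $u=u_1+u_2$, where $u_1$ vanishes on $\partial B_{1/2}$ and $(1-c\Delta)u_2=0$. Bound $u_1$ by the $L^q$ estimate, and compare $u_2$ with a multiple of the supersolution $1-\beta(1-4|x|^2)$.

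Apply (\ref{eqn-5.b}) at a maximum point of $|u|$ on $M_i$. This gives
$$\sup_{M_i}|u|\le C\sup_P\|(1-c\Delta)u\|_{L^q(B_{1/2})}\,.$$
The functions $\tau$, $f_i-1$, and $\tau_\kappa f_i^\nu$ have $L^q(B_1)$ norm at most $C\eta$ in every chart. If $\eta$ is small, the map
$$u\mapsto(1-c\Delta)^{-1}\{f_i-1+\tau_\kappa f_i^\nu-\tau(1+u)\}$$
is therefore a contraction of $C^0(M_i)$, and its fixed point satisfies $|u|\le\frac1{10}$. Then $v_i:=1+u$ is a smooth positive solution of
\begin{equation}\label{eqn-5.c}
(L+1)v_i=f_i+\tau_\kappa f_i^\nu\,.
\end{equation}
It is bounded in $H^{2,q}(B_r)$ in every chart, for each $r<1$. Set $\gamma_i':=v_i^{4/(m-2)}\gamma_i$. Since $\log v_i$ is uniformly Lipschitz, Assertion (1) follows from Lemma \ref{lem-3.1}.

{\it Step 3: the limit of $v_i$.} We add to the definition of a limit chart the requirement that $v_i\to v$ in $C^1_{\rm loc}$. By (\ref{eqn-5.a}) and (\ref{eqn-5.c}), $(L+1)(v-f)=0$. Let $d<\infty$ be the supremum of $|v-f|(0)$ over all limit charts.

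Given a limit chart and $x\in B_{1/2}$, consider the charts centered at the images of $x$. A subsequence of these forms another limit chart, and by Lemma \ref{lem-4.1} we may assume that the transition maps converge in $C^1$. It follows that $|v-f|(x)\le d$. Now (\ref{eqn-5.b}) gives
$$d\le(1-\beta+C\eta)d\,.$$
If $\eta$ is small, then $d=0$. Hence $v=f$ in every limit chart, and $\gamma_i'\to\bar\gamma=|w|\gamma$. This proves the first two convergence statements of Assertion (2).

{\it Step 4: the curvature.} We have $W_i'=a_iv_i^{-4/(m-2)}w_i\to\kappa\bar w$ in $L^q_{\rm loc}$. By (\ref{eqn-5.c}), the scalar curvature of $\gamma_i'$ is
$$v_i^{-\nu}(f_i+\tau_\kappa f_i^\nu-v_i),$$
and this tends to $\tau_\kappa$ in $L^q_{\rm loc}$. The Schouten tensors $S_i'$ converge weakly in $L^q_{\rm loc}$ to the Schouten tensor $\bar S$ of $\bar\gamma$.

The contracted Bianchi identities say that $d^\nabla S$ is a constant multiple of $\operatorname{div}W$, and that $\operatorname{div}S$ is a constant multiple of $d\tau$. The metrics converge in $C^1$. Hence the operator $(d^\nabla,\operatorname{div})$ of $\bar\gamma$ takes $S_i'-\bar S$ to a sequence which tends to zero in $H^{-1,q}_{\rm loc}$. This operator has injective symbol, and $S_i'-\bar S\to0$ in $H^{-1,q}_{\rm loc}$ by Rellich's theorem. The interior $L^q$ estimate shows that $S_i'\to\bar S$ in $L^q_{\rm loc}$. Assertion (2) now follows from Lemma \ref{lem-3.2} (3).
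\end{proof}

\begin{lemma}\label{lem-5.3}
If $\kappa=0$ in Lemma \ref{lem-5.2}, then $\frac14\gamma_i'$ is $4a_i$-admissible for large $i$.
\end{lemma}

\begin{proof}
Let $P_i\in M_i$ be arbitrary. It suffices to construct the required charts at $P_i$ along a subsequence.

Lemma \ref{lem-5.2} shows that Lemma \ref{lem-4.2} applies to $\gamma_i'$, with a fixed $\Lambda$ and with $\mu_i\to0$. The curvature of $\hat g_i:=\gamma_i'(t_0)$ and its covariant derivative tend to zero uniformly. So the exponential map of $\hat g_i$ at $P_i$ is an immersion on $B_{10}$, and pulls $\hat g_i$ back to metrics which tend to $g_e$ in $C^1$. By Lemma \ref{lem-4.2} (2), the pull-backs of $\gamma_i'$ also tend to $g_e$ in $C^1(B_{10})$. By Lemma \ref{lem-4.1}, their curvature tends to zero in $L^q(B_9)$.

Let $y^j$ be the $\gamma_i'$-harmonic function on $B_9$ with boundary values $x^j$. Then $y^j-x^j\to0$ in $H^{2,p}(B_9)$ for all $p<\infty$. Thus the functions $y^j-y^j(0)$ are coordinates for large $i$, and in them $\gamma_i'\to g_e$ in $H^{1,p}_{\rm loc}$. In harmonic coordinates, the Ricci tensor is $-\frac12\gamma^{kl}\partial_k\partial_l\gamma$ plus terms quadratic in $\partial\gamma$. The interior $L^q$ estimate therefore gives immersions $\psi_i:B_3\to M_i$ with $\psi_i(0)=P_i$ and
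$$\psi_i^*\gamma_i'\to g_e\quad\text{in }H^{2,q}(B_3)\,.$$

Let $Z_i:=\Xi(W_i'/a_i)$ in the chart $\psi_i$. Cover the closure of $B_2$ by finitely many small balls, and on each of them use Lemma \ref{lem-4.1} to compare $\psi_i$ with a chart $\varphi_P$. The transition maps are uniformly bi-Lipschitz, and the two orthonormal frames differ by uniformly Lipschitz rotations. Lemma \ref{lem-5.2} (1) thus gives
\begin{equation}\label{eqn-5.d}
\osc(Z_i,B)\le C(\rho^{1/2}+\varepsilon_i)
\end{equation}
for all small balls $B\subset B_2$ of radius $\rho$. By Lemma \ref{lem-5.2} (2), a subsequence of $Z_i$ converges in $L^1(B_2)$ to $(0,\bar w)$. Here $\bar w$ is parallel for $g_e$, and so is constant. Use (\ref{eqn-5.d}) on balls below any fixed radius, and the $L^1$ convergence on the others. This shows that $\|Z_i\|_{*,B_2}\to0$. The average of the first component of $Z_i$ tends to zero as well.

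The metric $\frac14\gamma_i'$ has Weyl tensor $4W_i'$. The maps $x\mapsto\psi_i(2x)$ are the required charts.
\end{proof}

\section{Conformally pinched manifolds}\label{sect-6}

Let $(M_i,g_i)$ be conformally $\varepsilon_i$-pinched about $N$, where $\varepsilon_i\to0$. In the setting of Theorem \ref{thm-1.1} (2), assume also the integral bound. To prove Theorems \ref{thm-1.1} and \ref{thm-1.2}, it suffices to establish their conclusions along a subsequence of every such sequence.

Let $\mathcal{A}_i$ be the set of $a\in(0,\eta]$ for which $[g_i]$ contains an $a$-admissible metric. This set is not empty. Choose $a_i\in\mathcal{A}_i$ with $4a_i>\sup\mathcal{A}_i$, and pass to a subsequence so that $a_i\to\kappa$. If $\kappa=0$, then Lemma \ref{lem-5.3} gives $4a_i\in\mathcal{A}_i$ for large $i$, which is false. Hence
$$\kappa>0\,.$$
Let $\gamma_i'\in[g_i]$ be the metrics of Lemma \ref{lem-5.2}, and let $\gamma_i'(t)$ be their Ricci flows.

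\begin{proof}[Proof of Theorem \ref{thm-1.2}]
Let $\CC$ be the convex hull of the $O(V)$ orbit of $\kappa R^{W_N}$. There is $k>0$ so that every element of $\CC$ has sectional curvature in $[k,4k]$ if $N$ is compact, and in $[-4k,-k]$ otherwise. By Lemma \ref{lem-5.2} (2), $\|\dist(R_i',\CC)\|\to0$ in the norm of Lemma \ref{lem-4.2}. Assertion (3) of that lemma gives
$$\limsup_{i\to\infty}\ \sup_{M_i}\dist(R_i'(t),\CC)\le Ct^{1/2}\,.$$
Choose $t$ small and then $i$ large. By Lemma \ref{lem-4.2} (2), the metrics $\gamma:=k\gamma_i'$ and $\hat g:=k\gamma_i'(t)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.1}]
Fix $t$ so small that, for large $i$, the sectional curvature of $\hat g_i:=\gamma_i'(t)$ lies in $\pm[k/2,5k]$. We claim that the diameters of these metrics are bounded above and that their volumes are bounded below.

If $N$ is compact, the diameter bound is Myers' theorem. Since $m$ is even, Klingenberg's estimate bounds the injectivity radius of the universal cover from below, and this cover has degree at most $2$ by Synge's theorem. The volume bound follows.

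Let $N$ be non-compact. The geodesic flow of $\hat g_i$ preserves the Liouville measure. Hence for any function $F$ and any $r>0$,
$$\int_{M_i}F\,d\!\vol=\int_{M_i}(F\circ\exp_P)_{B_r}\,d\!\vol(P)\,.$$
Take $F=|W_i'|^{m/2}$ and a small fixed $r$. By Lemmas \ref{lem-4.1} and \ref{lem-5.2} (2), the averages on the right tend uniformly to $\kappa^{m/2}$. The integral $\int|W|^{m/2}$ is conformally invariant, and $\hat g_i$ is uniformly equivalent to $\gamma_i'$. So $\vol(\hat g_i)\le C\Lambda$. Gromov \cite{Gr} proved that a closed manifold of dimension $m\ge8$ with sectional curvature in $[-1,0)$ satisfies $\vol\ge c_m(1+\operatorname{diam})$ with $c_m>0$. This proves the claim.

By Cheeger's lemma, the injectivity radii of the $\hat g_i$ are bounded below. By Lemma \ref{lem-4.2}, their exponential maps on a ball of fixed radius are embedded $\Lambda'$-charts for $\gamma_i'$, with $\Lambda'$ fixed. Lemma \ref{lem-4.1} shows that the charts $\varphi_P$ are then embeddings on a ball of fixed radius.

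Thus the manifolds $(M_i,\gamma_i')$ have bounded diameter, and have embedded charts of uniform size in which the metrics are bounded in $C^{1,1/2}$. By the Cheeger--Gromov compactness theorem \cite[Chapter 11]{P}, along a subsequence there are a closed manifold $M_0$ and diffeomorphisms $M_0\to M_i$ under which $\gamma_i'$ converges in $C^1$ to a metric $g_0$. Locally, $g_0$ is one of the metrics $\bar\gamma$ of Lemma \ref{lem-5.2} (2). It is an Einstein metric of class $H^{2,q}$, and so is smooth in harmonic coordinates \cite{DK}. Its curvature tensor $\kappa R^{\bar w}$ is parallel. By Cartan's theorem, $(M_0,\kappa g_0)$ is locally isometric to $N$. Being closed, it is a quotient of $N$. Take $\gamma:=\kappa\gamma_i'$ for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.3}]
Chi \cite{Chi} showed that if $m\equiv2$ mod $4$, then an algebraic curvature tensor whose Jacobi operator has constant spectrum on the unit sphere is of the form $\lambda_0R_0+\lambda_1R_\Phi$ for a Hermitian almost complex structure $\Phi$. If such a tensor is a non-zero element of $\WW$, then $(m-1)\lambda_0+3\lambda_1=0$. It therefore lies in the cone $\KK_+$ of $\mathbb{CP}^n$ or in the cone $\KK_-$ of its dual.

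The unit sphere of $\WW$ is compact, and the eigenvalues depend continuously on the tensor. So, given $\varepsilon'>0$, there is $\varepsilon>0$ for which the hypothesis places $W_P/|W_P|$ within $\varepsilon'$ of $\KK_+\cup\KK_-$ for all $P$. These two cones meet the unit sphere in disjoint compact sets. As $M$ is connected, for small $\varepsilon'$ the same cone occurs at every point. If it is $\KK_+$, then Theorem \ref{thm-1.1} (1) gives the first alternative. If it is $\KK_-$, then Theorem \ref{thm-1.2} and the Cartan--Hadamard theorem give the second.
\end{proof}

\end{document}
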